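\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the sums of certain factorially decaying series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crmari\'{c} and Kova\v{c} answered a question of Erd\H{o}s and Graham by showing that
\[ \sum_{n=1}^{\infty} \frac{1}{(n+1)(n+2)\cdots(n+f(n))} \]
takes every positive value as $f$ ranges over the sequences of positive integers that tend to infinity. We prove that $f$ can be required to grow linearly: for each $0<c\leq 2/3$, every positive value is taken with $f(n)/n\to c$. This order of growth is optimal, because the sums with $f(n)\geq n$ for all large $n$ form a null set. The arithmetic Kakeya conjecture implies that the exact range is $0<c\leq1$.
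\end{abstract}

\maketitle

\section{Introduction}

In their problem book, Paul Erd\H{o}s and Ronald Graham \cite[pp.~65--66]{EG80} considered series of the form
\begin{equation}\label{eq:series}
S(f) := \sum_{n=1}^{\infty} \frac{1}{(n+1)(n+2)\cdots(n+f(n))}, \qquad f\colon\N\to\N.
\end{equation}
They were confident that the sum is irrational when $f(n)=n$, and asked whether it is irrational whenever $f(n)\to\infty$. This is Problem \#270 in Thomas Bloom's collection \cite{EP}.

Ton\'{c}i Crmari\'{c} and Vjekoslav Kova\v{c} \cite[Theorem 1]{CK25} showed that it need not be: every positive real number equals $S(f)$ for some $f$ tending to infinity. Their proof extends S\={o}ichi Kakeya's criterion \cite{Kak14} for the subsums of a series to fill an interval. It gives no rate of growth for $f$, and we know of no later work that does. Since the reason to expect irrationality is the fast decay of the terms, it is natural to ask how fast $f$ can grow. Analogous questions for series of unit fractions are studied in \cite{KT25}. Our main result is that $f$ can grow linearly, as it does in the original example.

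\begin{theorem}\label{thm:main}
For every $0<c\leq 2/3$ we have
\begin{equation}\label{eq:main}
\Big\{ S(f) \,:\, f\in\N^{\N},\ \lim_{n\to\infty}\frac{f(n)}{n}=c \Big\} = (0,\infty).
\end{equation}
\end{theorem}

In particular, every positive rational number is the sum of a series \eqref{eq:series} whose $n$-th term is $(n!)^{-2/3+o(1)}$. No higher order of growth is possible in \eqref{eq:main}, and the obstruction is already present at $f(n)=n$.

\begin{theorem}\label{thm:null}
The set of all $S(f)$ such that $f(n)\geq n$ for all large $n$ has Lebesgue measure zero. For $c>1$, the set of all $S(f)$ such that $\liminf_{n\to\infty}f(n)/n\geq c$ has Hausdorff dimension at most $1/c$.
\end{theorem}

We have not been able to decide the range $2/3<c\leq1$ unconditionally. The constant $2/3$ enters at a single place, a count of lattice points near a curve, and that count can be replaced by the \emph{arithmetic Kakeya conjecture} of Katz and Tao \cite{KT02}. In the equivalent form given by Green and Ruzsa \cite[Conjecture~$1'$]{GR19}, this open conjecture reads as follows.
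\begin{quote}
\emph{For every $\kappa>0$ there is $t\in\N$ such that, for all large $Y$, a set of integers containing $t$-term arithmetic progressions with $Y$ different common differences has at least $Y^{1-\kappa}$ elements.}
\end{quote}

\begin{theorem}\label{thm:kakeya}
Assume the arithmetic Kakeya conjecture. Then, for $c>0$, equality \eqref{eq:main} holds if and only if $c\leq1$.
\end{theorem}

The functions that we construct are not monotone. The variant of the question in which $f$ is nondecreasing, see \cite[Theorem 2]{CK25}, is not addressed here.

The proof of Theorem \ref{thm:main} is a greedy expansion in which an index $n\approx N$ has to divide the remainder by about $N^{c}$ on average. For $c$ close to $2/3$, exponential sums show only that \emph{most} remainders allow this, while a prescribed number might produce exceptional remainders again and again. At an exceptional remainder we therefore make an expensive random move. The terms used for it have the same size as the ordinary terms but fewer factors in the denominator. This lets us reconstruct the expansion backwards by divisibility, and shows that there are too few expansions with many expensive moves to account for all the random choices. The counting is in the spirit of the entropy compression argument of Moser (see \cite{MT10}), and recovering digits by congruences is familiar from work on digit sets such as Kenyon's \cite{Ken97}. The idea of finding Kakeya configurations by linearizing a curved phase goes back to Bourgain \cite{Bou91}.

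\section{Preliminary observations}

Throughout, $N$ is a large integer and $o(1)$ refers to $N\to\infty$. Implied constants may depend on parameters that are fixed before $N$. We write $|A|$ for cardinality or Lebesgue measure, and $\e(y):=\exp(2\pi\sqrt{-1}\,y)$.

We use three standard estimates. If $\phi'$ is monotone and $\omega\leq|\phi'|\leq1/2$ on an interval $I$, then $\sum_{n\in I}\e(\phi(n))\ll1/\omega$ by the Kusmin--Landau inequality \cite[Theorem 2.1]{GK91}. If $j\geq2$ and $|\phi^{(j)}|\asymp\omega$ on an interval $I$ of length $\ell\geq1$, then van der Corput's estimate \cite[Theorems 5.9 and 5.13]{Tit86} is
\begin{equation}\label{eq:vdc}
\sum_{n\in I}\e(\phi(n)) \ll_j \ell\,\omega^{1/(2^j-2)} + \ell^{1-2^{2-j}}\omega^{-1/(2^j-2)}.
\end{equation}
Finally, if the real numbers $\omega_n$ are at least $\eta$ apart, then \cite{MV74}
\begin{equation}\label{eq:mv}
\int_I \Big|\sum_n c_n\e(\omega_n y)\Big|^2\,\textup{d}y \ll (|I|+\eta^{-1})\sum_n|c_n|^2 .
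\end{equation}

A \emph{term} is a number $T(n,m):=n!/m!$ with integers $m>n\geq1$. Its \emph{index} is $n$, its \emph{length} is $m-n$, and its \emph{depth} is
\[ \log(1/T(n,m)) = g(m)-g(n), \qquad g(v):=\log\Gamma(v+1). \]
Choosing $f$ means choosing one term for each index. Recall that $g'(v)=\log v+O(1/v)$ and $(-1)^jg^{(j)}(v)\asymp v^{1-j}$ for $j\geq2$. Call $L$ \emph{admissible} if
\[ N/\log^4N \leq L \leq \tfrac32 N\log N. \]
For such $L$ and real $v\in[N,2N]$ define $\mu=\mu(v,L)$ by $g(\mu)-g(v)=L$, and put $k(v,L):=\mu-v$ and $\theta(v,L):=g'(v)/g'(\mu)$. Then $k\asymp L/\log N$ and $k\leq(3/2+o(1))N$, so that $\mu<4N$ and
\begin{gather}
g'(\mu)-g'(v)\asymp\frac{L}{N\log N},\qquad g'(\mu)-g'(v)<0.95, \label{eq:est1}\\
g''(v)-g''(\mu)\geq\frac{1}{N\log^6N}, \label{eq:est2}\\
\frac{1}{\log^7N}\leq-\partial_vk=1-\theta\leq\frac{1}{\log N},\qquad \partial_Lk=\frac{1+o(1)}{\log N}. \label{eq:est3}
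\end{gather}
These estimates persist if $L$ is moved by at most $\sqrt N$.

\begin{lemma}\label{lm:size}
Let $L$ be admissible and let $\mathcal A\subseteq[N,2N]$ be an interval of at least $\sqrt N$ integers. Then $\gg|\mathcal A|/\log N$ elements of $\mathcal A$ are indices of terms with depth in $[L,L+1]$.
\end{lemma}

\begin{proof}
Let $n_1<n_2$ be the endpoints of $\mathcal A$. By \eqref{eq:est1} and \eqref{eq:est3}, there are $\gg|\mathcal A|L/(N\log^2N)$ integers $k$ between $k(n_2,L+1)$ and $k(n_1,L)$. For each of them, the depth of $T(n,n+k)$ crosses $[L,L+1]$ as $n$ runs through $\mathcal A$. Its increments there are less than $1$ and are $O(L/(N\log N))$, so it lies in $[L,L+1]$ for $\gg(N\log N)/L$ indices. Different $k$ give different indices.
\end{proof}

This is enough to begin the expansion.

\begin{lemma}\label{lm:start}
For every $x>0$ there are arbitrarily large $N$ and terms with indices $1,\ldots,N$, one for each index, whose sum is $x-e^{-L}$ for some $L\in[N/\log^4N,N]$.
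\end{lemma}

\begin{proof}
Let $n_0\geq0$ be maximal with $\sum_{n\leq n_0}1/(n+1)<x$ and subtract this sum from $x$. Denote the current remainder by $r=e^{-L}$, so that now $r\leq1/(n_0+2)$. Repeatedly subtract the term $1/(n+1)$ with $n+1=\lceil2/r\rceil$. The indices increase, and each time $r$ is multiplied by a number in $[0.5,0.6]$.

Once $L$ is large enough, change the rule: put $M:=\lceil L\log^3L\rceil$ and subtract a term from $[r/e^2,r/e]$ with an unused index in $[M,2M]$. Under either rule $L$ grows by at least $1/7$, so at most $n_0+7L$ indices have been used. Lemma \ref{lm:size} offers $\gg L\log^2L$ candidates, so the process can be continued indefinitely. Stop at any time when $N:=2M$ exceeds all indices used under the first rule. Give the unused indices up to $N$ terms whose sum is less than $r/2$.
\end{proof}

An arbitrary set of indices may have no terms near a given depth. This cannot happen at many depths.

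\begin{lemma}\label{lm:most}
Let $V_L\subseteq[N,2N]\cap\N$ be sets, indexed by the admissible integers $L$, that shrink as $L$ grows and satisfy $|V_L|\geq N/\log^{11}N$. For all but $N^{3/4}$ values of $L$, at least $N/\log^{13}N$ elements of $V_L$ are indices of terms with depth in $[L,L+1]$.
\end{lemma}

\begin{proof}
Split the admissible integers into $O(N^{2/3}\log N)$ groups of at most $N^{1/3}$ consecutive ones. Fix a group, with least element $L_0$ and smallest set $V$, and let $I:=[L_0-1,L_0+N^{1/3}]$. Put $\mu_n:=\mu(n,L_0)$ and $d_n:=g'(\mu_n)\sim\log N$. Fix a nonzero smooth function $0\leq\psi\leq1$ supported in $[0.4,0.6]$ and define
\[ \chi(y):=\sum_{n\in V}\sum_{m\in\Z}\psi\big(L_0+(m-\mu_n)d_n-y\big). \]
For $y\in I$ the nonzero summands have $|m-\mu_n|\leq N^{1/3}$, so the depth of $T(n,m)$ is $L_0+(m-\mu_n)d_n+o(1)$. Hence, if $L$ is an exceptional member of the group, then $\chi<N/\log^{13}N$ on $[L-1/4,L+1/4]$.

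By Poisson summation, $\chi(y)=\sum_{h\in\Z}\sum_{n\in V}c_{n,h}\e(hy/d_n)$, where
\[ c_{n,0}\gg\frac{1}{\log N},\qquad |c_{n,h}|\ll\frac{1}{\log N}\Big(1+\frac{|h|}{\log N}\Big)^{-2}. \]
The part with $h=0$ is $\gg N/\log^{12}N$. For fixed $h\neq0$ the frequencies $h/d_n$ are $\gg1/(N\log^2N)$ apart. By \eqref{eq:mv} and the triangle inequality, the part with $h\neq0$ has $L^2(I)$ norm $O(N\log N)$. Chebyshev's inequality leaves $O(\log^{26}N)$ exceptional values in the group.
\end{proof}

The next lemma contains all the arithmetic that we need.

\begin{lemma}\label{lm:denominators}
Let $n_0,k_0,h\in\N$ satisfy $h\geq\sqrt N$ and $n_0+k_0+h\leq4N$. Let $\mathcal G$ be the additive group generated by the terms $T(n,m)$ with $n\geq n_0$ and $m\leq n_0+k_0+h$. Let $\mathcal G'$ be generated by those with $m-n\leq k_0$ and $m\leq4N$. Then $\mathcal G\cap\mathcal G'\subseteq D^{-1}\Z$ for a positive integer
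\[ D\leq T(n_0,n_0+k_0)^{-1}(CN/h)^h, \]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $A:=(n_0+k_0+h)!/n_0!$ and $\Lambda:=\operatorname{lcm}(1,\ldots,4N)$. Clearly $\mathcal G\subseteq A^{-1}\Z$. We have $m!/n!=(m-n)!\binom mn$, and every prime power dividing $\binom mn$ is at most $m$, so $\mathcal G'\subseteq(k_0!\Lambda)^{-1}\Z$. Take $D:=\gcd(A,k_0!\Lambda)$. Since $k_0!\,h!$ divides $A$, the power of a prime $p\leq h$ in $A/D$ is at least its power in $h!$ divided by $4N$. Thus $A/D\geq h!\,(4N)^{-\pi(h)}$. Now use $A\leq T(n_0,n_0+k_0)^{-1}(4N)^h$, $h!\geq(h/e)^h$, and $\pi(h)\log(4N)\ll h$.
\end{proof}

Our last tool concerns families of terms that resemble a slowly decreasing geometric progression. Fix $b\in\N$. A \emph{profile} consists of an integer $\ell\in[N^{1/200},N^{1/50}]$ and a smooth function $\tau$ on $[0,1]$ such that
\[ |\tau^{(j)}(v)-(-1)^je^{-v}|\leq1/\log N \qquad (0\leq v\leq1,\ 0\leq j\leq400b+1202). \]
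Write $\tau_s:=\tau(s/\ell)$ for integers $0\leq s<\ell$, and let $\mathcal I:=[1,1.3]$.

\begin{lemma}\label{lm:profile}
There are $\beta,\eps_1\in(0,1)$ and $u,t\in\N$, depending only on $b$, such that the following holds for large $N$, every profile, and every $U\subseteq\{0,\ldots,\ell-1\}$.
\begin{itemize}
\item[(a)] Suppose that $|U|\leq\ell/200$ and that $\mathcal E\subseteq[0,0.01]$ is a union of at most $N^b$ intervals with $|\mathcal E|\geq N^{-\beta}$. Then there is a set $\Sigma$ of at most $(\log^2N)/|\mathcal E|$ sums $\tau_s+\tau_{s'}$, with distinct $s,s'\notin U$, such that $|\mathcal I\setminus(\mathcal E+\Sigma)|\leq N^{-\beta}$.
\item[(b)] Suppose that $|U|\leq\eps_1\ell$. Then every subinterval of $[0.9,1.3]$ of length $N^{-b-1}$ contains a number $e^{-u}(\tau_{s_1}+\cdots+\tau_{s_t})$ with distinct $s_1,\ldots,s_t\notin U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform probability measure on the points $\tau_s$. For some $\sigma=\sigma(b)\in(0,1)$ we have
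\begin{equation}\label{eq:decay}
|\widehat\nu(\xi)|\ll(1+|\xi|)^{-\sigma}\qquad\text{for }|\xi|\leq N^{2b+6}.
\end{equation}
Indeed, the $j$-th derivative of $s\mapsto\xi\tau(s/\ell)$ has size $\asymp|\xi|\ell^{-j}$. For $|\xi|\leq\ell/4$ use the Kusmin--Landau inequality. Otherwise choose $2\leq j\leq400b+1202$ with $\ell^{-3/2}\leq|\xi|\ell^{-j}\leq\ell^{-1/2}$, and then \eqref{eq:vdc} saves a fixed power of $\ell$.

(a) Put $\beta:=\sigma/500$ and let $\varphi$ be the uniform density on $[-\ell^{-1/2},\ell^{-1/2}]$. Then $\nu*\varphi\geq1/2$ on $[0.38,0.99]$. If $\mathcal F$ is a union of at most $N^{b+1}$ intervals and $N^{-1}\leq|\mathcal F|<\infty$, then
\begin{equation}\label{eq:L2}
\|1_{\mathcal F}*\nu-1_{\mathcal F}*\nu*\varphi\|_2^2\leq N^{-2\beta}|\mathcal F|.
\end{equation}
This follows from Plancherel's theorem. In the range of \eqref{eq:decay} we have $|\widehat\nu(1-\widehat\varphi)|\ll\ell^{-\sigma/2}$, and beyond it we use $|\widehat{1_{\mathcal F}}(\xi)|\leq N^{b+1}/|\xi|$.

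On $[0.4,0.9]$ we have $1_{\mathcal E}*\nu*\varphi\geq|\mathcal E|/2$, so $1_{\mathcal E}*\nu\geq|\mathcal E|/4$ there, outside a set of measure $o(1)$. The contribution of $s\in U$ to $1_{\mathcal E}*\nu$ has integral at most $|\mathcal E|/200$, so it exceeds $|\mathcal E|/8$ on a set of measure at most $0.04$. Every remaining point of $[0.4,0.9]$ lies in $\mathcal E+\tau_s$ with probability at least $|\mathcal E|/8$ when $s\notin U$ is chosen uniformly. Sampling independently, we find a set $U_1$, disjoint from $U$ and with at most $\lceil50/|\mathcal E|\rceil$ elements, such that
\[ \mathcal F:=[0.4,0.9]\cap\bigcup_{s\in U_1}(\mathcal E+\tau_s) \]
misses at most measure $0.05$ of $[0.4,0.9]$.

For $y\in\mathcal I$ the interval $y-[0.38,0.99]$ contains $[0.4,0.62]$, so $1_{\mathcal F}*\nu*\varphi(y)\geq0.085$. By \eqref{eq:L2}, $1_{\mathcal F}*\nu\geq0.05$ on $\mathcal I$ outside a set of measure $O(N^{-2\beta})$. Since $|U\cup U_1|\leq\ell/100$, every remaining point of $\mathcal I$ lies in $\mathcal F+\tau_{s'}$ with probability at least $0.04$ for a uniformly chosen $s'\notin U\cup U_1$. Some $\lceil25\log N\rceil$ samples $s'$ therefore leave measure $O(N^{-2\beta})$ uncovered. Let $\Sigma$ consist of the sums $\tau_s+\tau_{s'}$ with $s\in U_1$ and $s'$ among these samples.

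(b) Choose $u\geq3$ so that $t:=\lceil2e^u\rceil$ satisfies $(t-2)\sigma\geq2$. Let $\nu_\infty$ be the law of $e^{-v}$ for $v$ uniform in $[0,1]$. The measure $\nu_\infty^{*t}$ has a continuous density, which is positive on $(t/e,t)\supseteq e^u[0.9,1.3]$. Let $\psi$ be a fixed smooth probability density on $[-1,1]$, rescaled to be supported in $[-N^{-b-2},N^{-b-2}]$. The integral of $|\widehat\psi|$ over $|\xi|>N^{2b+6}$ is $o(1)$. By \eqref{eq:decay}, Fourier inversion and dominated convergence, $\nu^{*t}*\psi$ converges uniformly to the density of $\nu_\infty^{*t}$, and $\|\nu^{*j}*\psi\|_\infty\ll1$ for $j\geq t-2$.

Let $y$ be $e^u$ times the midpoint of the given interval. The average of $\psi(y-\tau_{s_1}-\cdots-\tau_{s_t})$ over all tuples is $\gg1$. Tuples with an entry in $U$ contribute $O(\eps_1)$, and tuples with a repeated entry contribute $O(1/\ell)$. If $\eps_1$ is small enough, then some other tuple contributes.
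\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Say that an exponent $\gamma\in(0,1]$ is \emph{attainable} if the following holds for all $\eps,\kappa>0$ and all large $N$. Let $\mathcal N\subseteq[N,2N]$ be an interval of at least $N/\log^{10}N$ integers. Let $V_L\subseteq\mathcal N$ be sets, indexed by the admissible integers, that shrink as $L$ grows and satisfy $|V_L|\geq\eps|\mathcal N|$. Then, for all but $N/\log^{20}N$ values of $L$,
\begin{equation}\label{eq:rich}
\parbox{0.82\textwidth}{\emph{the interval $[e^{-L}/N,e^{-L}]$ contains at least $N^{\gamma-\kappa}$ terms with indices in $V_L$ and with mutual distances at least $N^{-\gamma}e^{-L}$.}}
\end{equation}

\begin{proposition}\label{prop:twothirds}
The exponent $2/3$ is attainable.
\end{proposition}

\begin{proposition}\label{prop:stage}
Let $\gamma$ be rational and attainable, and let $0<\rho<\gamma$. Let $N$ be sufficiently large, $H:=\lfloor N/\log N\rfloor$, and $N/\log^4N\leq L\leq N\log N$. Then there are terms with indices $N+1,\ldots,N+H$, one for each index, whose sum is $e^{-L}-e^{-L'}$, where
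\[ |L'-L-\rho H\log N|\leq\log^2N. \]
Their depths lie between $L$ and $L'+\log^2N$.
\end{proposition}

We first deduce that \eqref{eq:main} holds whenever $0<c\leq\gamma$ and $\gamma$ is rational and attainable. With Proposition \ref{prop:twothirds}, this gives Theorem \ref{thm:main}. Given $x>0$, start with a large $N_0$ and a remainder $e^{-L_0}$ from Lemma \ref{lm:start}. Apply Proposition \ref{prop:stage} repeatedly, with values $\rho_j\in[c/2,c)$ that tend to $c$ slowly enough for it to apply. With $H_j:=\lfloor N_j/\log N_j\rfloor$ we obtain
\[ N_{j+1}=N_j+H_j,\qquad |L_{j+1}-L_j-\rho_jH_j\log N_j|\leq\log^2N_j. \]
The inequalities $N_j/\log^4N_j\leq L_j\leq N_j\log N_j$ are preserved, and $L_j\sim cN_j\log N_j$ by the Stolz--Ces\`{a}ro theorem. So the chosen terms sum to $x$, and the term with index $n$ has depth $(c+o(1))n\log n$. This depth lies between $f(n)\log n$ and $f(n)\log(n+f(n))$, whence $f(n)/n\to c$.

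\begin{proof}[Proof of Proposition \ref{prop:twothirds}]
Put $W:=N^{2/3}$. Consider the terms with indices in $[N,2N]$ and depths within $1$ of the admissible range. Call a pair $T(n,m)$, $T(n+a,m+d)$ of them \emph{close} if $|a|\leq W$ and the depths differ by at most $1/W$. We claim that there are $O(N^2)$ close pairs.

If $a=0$, then $d=0$, which gives $O(N^2)$ pairs. By symmetry suppose that $a\geq1$. Writing $G_a(v):=g(v+a)-g(v)$, we have $|G_d(m)-G_a(n)|\leq1/W$. This forces $1\leq d\leq a$ and $a/d=\log m/\log n+O(W/N)$, so \eqref{eq:est1} gives
\begin{equation}\label{eq:ratio}
\log^{-7}N\leq(a-d)/d\leq2/\log N.
\end{equation}
Fix such $a,d$ and define $y(v)$ for $v\in[N,2N]$ by $G_d(y(v))=G_a(v)$. By \eqref{eq:ratio} we have $y\asymp N$. Since $G_a(v)=\sum_{i=1}^a\log(v+i)$, implicit differentiation gives
\begin{align*}
y''&=\frac{G_a'(v)^2}{G_d'(y)}\Big(\frac{G_a''(v)}{G_a'(v)^2}-\frac{G_d''(y)}{G_d'(y)^2}\Big)\\
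&=\frac{G_a'(v)^2}{G_d'(y)}\Big(\frac1d-\frac1a+O\Big(\frac{W}{dN}\Big)\Big)\asymp\frac{a-d}{dN}=:\omega,
\end{align*}
and $N^{-1}\log^{-7}N\leq\omega\leq N^{-1}$. A close pair satisfies $|m-y(n)|\leq\eta$, where $\eta\asymp N/(dW)$. The number of such $(n,m)$ is $O(\eta N+N^{2/3})$. This is trivial for $\eta\geq1/4$. Otherwise, the Fej\'{e}r kernel of order $h_0:=\lfloor\min\{1/(2\eta),N^{1/3}\}\rfloor$ and \eqref{eq:vdc} with $j=2$ bound it by a constant times
\[ \frac1{h_0}\sum_{0\leq h<h_0}\Big|\sum_{N\leq n\leq2N}\e(hy(n))\Big|\ll\frac{N}{h_0}+N(h_0\omega)^{1/2}+\omega^{-1/2}\ll\eta N+N^{2/3}. \]
Summing over $d\leq W$ and $a\leq2d$ gives $O(N^2+W^2N^{2/3})=O(N^2)$, as claimed.

It follows that, for all but $N/\log^{21}N$ integers $L$, there are $O(N\log^{21}N)$ close pairs with depths in $[L,L+1]$. Take such an $L$ that is also not exceptional in Lemma \ref{lm:most}. There are at least $N/\log^{13}N$ terms with indices in $V_L$ and depths in $[L,L+1]$. Sort them into boxes, using intervals of length $W$ for the index and of length $1/W$ for the depth. Two terms in one box are close, so by the Cauchy--Schwarz inequality $\gg N/\log^{47}N$ boxes are occupied. There are $O(N^{1/3})$ intervals for the index, so the depths occupy $\gg N^{2/3}/\log^{47}N$ intervals. Taking one term from every fourth occupied interval gives \eqref{eq:rich}.
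\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stage}]
\emph{Step 1: Parameters.}
Choose $\eps>0$ with $\rho\leq(1-4\eps)\gamma$, and an integer $J\geq4000/\eps$ such that $b:=\gamma J$ is an integer. Take $\beta,\eps_1,u,t$ from Lemma \ref{lm:profile} and put
\begin{gather*}
\eps_2:=\frac{\eps\eps_1}{10t},\qquad \kappa:=\frac{\beta\eps_2}{20J},\qquad B:=\lfloor\eps_2H\rfloor,\\
K:=\lfloor\log^8N\rfloor,\qquad E:=\lfloor(1-2\eps)H/K\rfloor.
\end{gather*}
Inside $(N,N+H]$ mark off, from left to right, adjacent intervals $\mathcal N_1,\ldots,\mathcal N_K$ of $E$ integers each, and then intervals $\mathcal A$ and $\mathcal R$ of $\lfloor\eps H\rfloor$ integers each. Split every $\mathcal N_i$ into its $J$ residue classes modulo $J$. Let
\[ L_i:=L+(i-1)\rho H(\log N)/K\qquad(1\leq i\leq K+1). \]
We say that $\lambda$ is in \emph{epoch} $i$ if $L_i\leq\log(1/\lambda)<L_{i+1}$, except that epoch $K$ has no upper limit.

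\smallskip
\emph{Step 2: Patches.}
Put $Q:=\lfloor N^{1/100}\rfloor$ and cut $\mathcal R$ into \emph{blocks} of $Q^4$ consecutive integers, discarding what is left. Consider a block with least element $n_*$ and an admissible $L_*$. Write $\mu_*:=\mu(n_*,L_*)$ and $\theta_*:=\theta(n_*,L_*)$. The block is \emph{usable at depth $L_*$} if $|q\theta_*-a|\geq Q^{-2}$ for all integers $1\leq q\leq Q$ and $a$.

At any given depth, only a proportion $o(1)$ of the blocks is unusable. Indeed, the excluded values of $\theta_*\in(0,1)$ lie in $O(Q^2)$ intervals of total length $O(1/Q)$, while \eqref{eq:est2} gives
\[ \partial_v\theta=\frac{g''(v)-\theta^2g''(\mu)}{g'(\mu)}\gg\frac{1}{N\log^7N}. \]
So there are $O(Q^2+NQ^{-5}\log^7N)=o(H/Q^4)$ unusable blocks.

For a usable block, Dirichlet's theorem gives integers $q\neq0$ and $a$, of absolute value at most $Q$, with $Q^{-2}\leq a-q\theta_*\leq Q^{-1}$. Put
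\[ \alpha:=ag'(\mu_*)-qg'(n_*),\qquad \ell:=\lfloor1/\alpha\rfloor\in[N^{1/200},Q^2]. \]
Cut each residue class modulo $q$ in the block into progressions of $2u\ell$ elements, discarding $O(Q^3)$ elements in total. Each progression is a disjoint union of $u$ sets
\[ \{n_0+sq:0\leq s<\ell\}\cup\{n_0+sq:u\ell\leq s<(u+1)\ell\}. \]
We call such a set a \emph{patch}, and the two displayed parts its first and second half.

Given an integer $m_0=\mu_*+O(Q^4)$, put $\lambda:=T(n_0,m_0)$ and associate with the index $n_0+sq$ the term
\[ T(n_0+sq,m_0+sa)=\lambda e^{-\Phi(s/\ell)}, \]
where $\Phi(v):=g(m_0+v\ell a)-g(m_0)-g(n_0+v\ell q)+g(n_0)$. On $[0,u+1]$ we have
\[ \Phi'=\ell\alpha+O(Q^7/N)=1+O(1/\ell),\qquad \Phi^{(j)}\ll_jQ^6/N\quad(j\geq2). \]
Hence the terms of the first half are $\lambda\tau_s$, and those of the second half are $\lambda e^{-u}\widetilde\tau_s$, for two profiles $\tau$ and $\widetilde\tau$.

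\smallskip
\emph{Step 3: A random procedure.}
We start with the remainder $r=e^{-L}$ and subtract terms with unused indices. A run of the procedure is a sequence of \emph{sessions}. Each session consists of an adjustment followed by one or more moves. Every choice that is not declared random is made by a fixed rule.

A session takes a new patch from the current block. If there is none, it first opens a new block that is usable at depth $\log(1/r)$ and divides it into patches. Let $m_0$ be minimal with $\lambda=T(n_0,m_0)\leq r/2$. As long as $r>1.3\lambda$, subtract a term from $[(r-\lambda)/e,r-\lambda]$ with an unused index in $\mathcal A$. This \emph{adjustment} takes $O(\log N)$ terms and ends with $r\in\lambda\mathcal I$.

A \emph{move} starts with $r\in\lambda\mathcal I$ and ends with $r\in\lambda'\mathcal I$, where
\[ \lambda':=T(n_0,m_0+b)=\delta\lambda,\qquad (4N)^{-b}\leq\delta\leq N^{-b}. \]
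The move belongs to the epoch $i$ of $\lambda$. For $1\leq j\leq J$ let
\[ L^{(j)}:=\lceil\log(1/\lambda)\rceil+6+(j-1)(\lceil\gamma\log N\rceil+1), \]
and look for a set $A_j$ of terms as in \eqref{eq:rich}, at depth $L^{(j)}$, with unused indices from the $j$-th class of $\mathcal N_i$. If one of these sets does not exist, call the move \emph{poor}.

Otherwise, the at least $N^{b-\kappa J}$ sums in $A_1+\cdots+A_J$ lie in $[0,0.005\lambda]$. They are $\gg N^{-b}\lambda$ apart, because $\sum_{j'>j}e^{-L^{(j')}}\leq\frac12N^{-\gamma}e^{-L^{(j)}}$. Select a set $\mathcal Z$ of $\lceil N^{b-2\kappa J}\rceil$ of them that are at least $\lambda'$ apart. The set
\[ \mathcal E:=\lambda^{-1}\mathcal Z+\delta[1.1,1.2] \]
has measure $\asymp N^{-2\kappa J}$. Apply Lemma \ref{lm:profile}(a) to it and to the first half of the patch, with $U$ marking the used indices. We get a set $\Sigma$ with $|\Sigma|\leq N^{3\kappa J}$. The sets $\mathcal Z$ and $\Sigma$, and the terms that represent their elements, are chosen by a rule that depends only on the patch, on $m_0$, and on the used indices in $\mathcal N_i$ and in the patch. Divide $\mathcal I$ into equal \emph{cells} of length between $\delta/20$ and $\delta/10$, and let $y_0$ be the left endpoint of the cell containing $r/\lambda$. There are three kinds of moves.
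\begin{itemize}
\item The move is \emph{good} if it is not poor and $r\in\mathcal Z+\lambda\Sigma+\lambda'\mathcal I$. We subtract the corresponding $z\in\mathcal Z$ and the two terms from the first half.
\item The move is \emph{bad} if it is neither poor nor good. We choose $z\in\mathcal Z$ uniformly at random. By Lemma \ref{lm:profile}(b), some $t$ terms with unused indices in the second half have their sum in
\[ \lambda y_0-z-\lambda'[1,1.2]. \]
We subtract them and $z$. These $t$ terms are chosen by a rule that depends only on $y_0$, $z$, the patch, $m_0$, and the used indices in the patch.
\item In a poor move we do the same as in a bad one, with $z=0$ and using the cell of $r/\lambda$ in the same way.
\end{itemize}
In all three cases the new remainder lies in $\lambda'\mathcal I$. In a bad move the cell of $r/\lambda$ is disjoint from $\mathcal E+\Sigma$, and Lemma \ref{lm:profile}(a) shows that
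\begin{equation}\label{eq:cells}
\text{only } O(N^{b-\beta}) \text{ cells are disjoint from } \mathcal E+\Sigma.
\end{equation}

After its $B$-th bad move the run is \emph{aborted}. Otherwise it is \emph{completed} after the first move with $\lambda'\leq e^{-L_{K+1}}$. If the run goes on, then the session ends in any of three cases: more than $\ell/200$ indices of the first half are used, more than $\eps_1\ell$ indices of the second half are used, or $\lambda'$ is in a later epoch than $\lambda$. In all other cases we replace $m_0$ by $m_0+b$ and make another move. In particular, all moves of a session belong to one epoch.

\smallskip
\emph{Step 4: The procedure never runs out of indices.}
The following bounds hold for every initial part of a run. All depths that occur are admissible. The value of $\lambda$ drops by a factor of at least $N^b$ from one move to the next, so an epoch has at most $\rho H/(Kb)+2$ moves and the run has at most $H/J$ moves. Each class of $\mathcal N_i$ thus keeps at least $\eps E/J$ unused indices.

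Fix $i$ and $j$. For an admissible integer $M$, let $V_M$ be the $j$-th class of $\mathcal N_i$ without the indices used in moves with $L^{(j)}<M$. These sets shrink, and different moves have different values of $L^{(j)}$. Since $\gamma$ is attainable, the total number of poor moves is at most $KJN/\log^{20}N\ll N/\log^{12}N$.

A patch has $2\ell$ indices. A session that ends for the first reason has more than $\ell/400$ moves. One that ends for the second reason has more than $\eps_1\ell/t$ bad or poor moves. At most $K$ sessions end for the third reason. So the patches taken contain at most
\[ \frac{800H}{J}+\frac{2t}{\eps_1}B+o(H)\leq\frac{\eps H}{2} \]
indices, and by Step 2 an unopened usable block always exists. Every move uses indices of the current block, so a block serves at most $Q^4$ moves. Meanwhile $\log(1/r)$ changes by $O(Q^4\log N)$, which justifies the assumption $m_0=\mu_*+O(Q^4)$.

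Finally, there are at most $HN^{-1/200}$ sessions. The adjustments therefore use $o(H/\log N)$ indices, and Lemma \ref{lm:size} always supplies another one.

\smallskip
\emph{Step 5: Counting aborted runs.}
The \emph{outline} of a run records the following data:
\begin{itemize}
\item for each session, the numbers $n_0,q,a,\ell$, the initial $m_0$, the terms of the adjustment, and the number of moves;
\item the kind of each move;
\item the terms subtracted in poor moves.
\end{itemize}
By Step 4 there are $e^{O(H)}$ outlines. The outline determines $\lambda$ and $\lambda'$ for every move.

Give each good move a \emph{label}, the position in $\Sigma$ of the sum that was used. Label each bad move by the position of its cell among those in \eqref{eq:cells}. For a given outline of an aborted run, the number of label sequences is at most
\[ N^{3\kappa H}N^{(b-\beta)B}e^{O(H)}. \]
We claim that at most $e^{O(H\log\log N)}$ runs share a given outline and given labels. Fix these data. Let $Z_i$ be the sum of the numbers $z$ subtracted in epoch $i$, and let $S_i$ be the sum of the patch terms subtracted in that epoch.

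(i) \emph{The number $Z_i$ determines all moves of epoch $i$, and hence $S_i$.}
Go through these moves in order. At the beginning, $\mathcal N_i$ and the current patch are unused. The terms of a poor move are in the outline. For any other move, the earlier moves of the epoch determine $\mathcal Z$ and $\Sigma$. The numbers $z$ of all later moves sum to less than $\lambda'$, so the present $z$ is the largest element of $\mathcal Z$ not exceeding the part of $Z_i$ that is still unaccounted for. The label then determines the patch terms.

(ii) \emph{The number $X:=\sum_i(Z_i+S_i)$ has $e^{O(H\log\log N)}$ possible values.}
Let $e^{-L^*}$ be the value of $\lambda'$ in the last move. The final remainder lies in $e^{-L^*}\mathcal I$ and the adjustments are known, so $X$ lies in a known interval of length less than $e^{-L^*}$. Its terms have indices in $(N,N+H]$ and depths at most $L^*+O(\log N)$. By \eqref{eq:est3}, their lengths are at most an integer $k_0=k(N,L^*)+O(1)$. Lemma \ref{lm:denominators}, with $n_0=N$ and $h=H$, puts $X$ in $D^{-1}\Z$ for a known $D\leq e^{L^*+O(H\log\log N)}$.

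(iii) \emph{Given $X$ and $Z_{i+1},\ldots,Z_K$, the number $Z_i$ has $e^{O(E\log\log N)}$ possible values.}
By (i) we know $X_i:=\sum_{i'\leq i}(Z_{i'}+S_{i'})$. Put $n_i:=\min\mathcal N_i$ and
\[ k_i:=\lceil k(n_i,L_i)+2E/\log N\rceil. \]
We check, using \eqref{eq:est3} and $L_{i+1}-L_i\asymp E\log N$, that all terms of $X_i-Z_i$ have length at most $k_i$. A term of $Z_{i'}$ with $i'<i$ has index at least $n_i-(i-i')E$ and depth at most $L_{i'+1}+O(\log N)$. For some constant $c_1>0$ its length is at most
\[ k(n_i,L_i)+\frac{(i-i')E}{\log N}-c_1(i-i'-1)E+O(1)\leq k_i. \]
A term of $S_{i'}$ with $i'\leq i$ has its index in $\mathcal R$, so the index is at least $n_i+\eps H$. Its depth is at most $L_{i+1}+O(\log N)$. Its length is therefore at most
\[ k(n_i,L_i)-\frac{\eps H}{\log^7N}+O(E)\leq k_i, \]
because $E\ll H/\log^8N$. This is the reason for separating $\mathcal R$ from the intervals $\mathcal N_i$.

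On the other hand, every term $T(n,m)$ of $Z_i$ has $n\geq n_i$ and $m\leq n_i+k_i+h$ for a suitable integer $h\asymp E$. Apply Lemma \ref{lm:denominators} with $n_i,k_i,h$. Two possible values of $Z_i$ both lie in $\mathcal G$, and both are congruent to $X_i$ modulo $\mathcal G'$. Their difference is thus in $D^{-1}\Z$, where $D\leq e^{L_i+O(E\log\log N)}$. Since $0\leq Z_i\leq e^{-L_i}$, statement (iii) follows.

Use (ii), then (iii) for $i=K,K-1,\ldots,1$, and then (i). As $KE\leq H$, this proves the claim.

\smallskip
\emph{Step 6: Conclusion.}
Each aborted run has probability at most $N^{-(b-2\kappa J)B}$. By Step 5, the probability that the run is aborted is at most
\[ e^{O(H\log\log N)}N^{3\kappa H-(\beta-2\kappa J)B}\leq N^{-(3/4-o(1))\beta\eps_2H}<1. \]
So some run is completed. Its final remainder $r$ satisfies $\log(1/r)=L_{K+1}+O(\log N)$. Give each unused index in $(N,N+H]$ its largest term not exceeding $r/(2H)$. The new remainder $e^{-L'}$ lies in $[r/2,r]$, and every term used has depth between $L$ and $L'+O(\log N)$.
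\end{proof}

\section{Proof of Theorem \ref{thm:null}}

The set in the first statement is a countable union of sets of the following kind: the values $f(1),\ldots,f(n_0)$ are fixed and $f(n)\geq n$ for all $n>n_0$. Take $N>n_0$ and put $\delta:=N!/(2N)!$. The terms with $n>N$ sum to at most $\delta$. For $n_0<n\leq N$, either $f(n)$ is one of the $2(N-n)$ integers in $[n,2N-n)$, or the $n$-th term is at most $\delta$. The set is therefore covered by at most
\[ \prod_{n=1}^{N}\big(2(N-n)+1\big)=\frac{(2N)!}{2^NN!} \]
intervals of length $(N+1)\delta$. Their total length is $(N+1)2^{-N}$, which tends to $0$.

For the second statement take $1<c'<c$. Again we may fix finitely many values of $f$ and assume that $f(n)\geq c'n$ for the others. For large $N$, the terms with $n>N$ sum to at most $N^{-c'N}$. For $n\leq N$, either $n+f(n)<N+\lceil c'N\rceil$ or the $n$-th term is at most $N^{-c'N}$. This gives a cover by $O(N)^N$ intervals of length $(N+1)N^{-c'N}$, so the dimension is at most $1/c'$. Let $c'$ tend to $c$. \qed

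\section{Proof of Theorem \ref{thm:kakeya}}

For $c>1$, equality \eqref{eq:main} fails by Theorem \ref{thm:null}. By the deduction following Proposition \ref{prop:stage}, it remains to show that the conjecture makes the exponent $1$ attainable.

Let $\eps,\kappa,\mathcal N,V_L$ be as in the definition, and let $t$ be given by the conjecture for $\kappa/2$. By Szemer\'{e}di's theorem \cite{Sze75} there is $D$ such that every set of at least $\eps D/2$ among $D$ consecutive integers contains a nonconstant $t$-term progression. Let $V_L'$ be the set of first elements of increasing $t$-term progressions in $V_L$ with difference at most $D$. These sets shrink, and cutting $\mathcal N$ into intervals of length $D$ shows that $|V_L'|\gg|\mathcal N|$.

Apply Lemma \ref{lm:most} to the sets $V_L'$. For all but $N^{3/4}$ values of $L$ we find $d\leq D$ and $\gg N/\log^{13}N$ terms $T(n,m)$, with distinct indices and with depths $y_n\in[L,L+1]$, such that $n+jd\in V_L$ for $0\leq j<t$. The term $T(n+jd,m+jd)$ has depth
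\[ y_n+j\Delta(n)+O(1/N),\qquad \Delta(v):=d\big(g'(\mu(v,L))-g'(v)\big), \]
and this depth lies in $[L,L+O(1)]$. By \eqref{eq:est2},
\[ \Delta'(v)=d\big(\theta g''(\mu)-g''(v)\big)\leq-\frac{1}{N\log^6N}. \]
So the positive integers $\lfloor N\Delta(n)\rfloor$ take $Y\gg N/\log^{19}N$ different values. By the conjecture, the union of the progressions
\[ \big\{\lfloor Ny_n\rfloor+j\lfloor N\Delta(n)\rfloor:0\leq j<t\big\} \]
has at least $Y^{1-\kappa/2}$ elements. Each element is within $O(1)$ of $N$ times the depth of one of our terms. For any fixed $C$ we can thus select $N^{1-\kappa}$ of these terms whose depths are at least $C/N$ apart. If $C$ is large enough, they satisfy \eqref{eq:rich} with $\gamma=1$. \qed

\end{document}
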